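\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TE}{\mathcal{T}_E}
\newcommand{\TEo}{\mathring{\mathcal{T}}_E}
\newcommand{\Nn}{N_{\natural}}
\newcommand{\Ns}{N_{\sharp}}
\newcommand{\ux}{\underline{x}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\e}{\hat{e}}
\newcommand{\om}{\omega}
\newcommand{\fun}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The sharpened nuclearity condition\\ from Bessel's inequality}
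\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Dybalski's theorem that the massive scalar free field satisfies the sharpened nuclearity condition $\Nn$ in every dimension. By locality, the spacelike translates of a suitable wave function are exactly orthogonal for the real part of the scalar product, so Bessel's inequality replaces all estimates on the decay of correlations. The resulting bound is independent of the number of regions already at finite separation. Uniqueness of the vacuum and relaxation to it are derived from the condition in a few lines.
\end{abstract}

\section{Introduction}

Phase space conditions go back to Haag and Swieca \cite{HS}. Their quantitative versions, based on nuclearity \cite{BW,BP}, limit the number of states of bounded energy which can be told apart in one bounded region. Dybalski \cite{Dy1} sharpened these criteria by testing a state in many distant regions at once. He showed that his Condition $\Nn$ singles out the vacuum among the invariant states of finite energy. As his main technical result, he proved that it holds for the massive scalar free field. The massless field was treated in \cite{Dy2}, and both models are covered in Appendix~E of \cite{Dy3}.

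The proof in \cite{Dy1} imports the trace class properties of four localization operators, forms their least upper bound and expands in its eigenvectors. Sums over regions are handled by a variant of a lemma of Buchholz \cite{Bu}. The error terms are then controlled by Fredenhagen's cluster theorem \cite{Fr} and a Gaussian damping. In \cite{Dy2} the dominating operator and the summation lemma are simplified, but one still needs the trace class estimates and a bound on the decay of correlations for each eigenvector. The proof given here uses none of these tools. To state the result we first fix the setting.

Let $\mco\mapsto\mfa(\mco)\subset B(\hil)$ be a local net of von Neumann algebras on $\R^{s+1}$, with global algebra $\mfa$ \cite{Haag}. It is covariant under a strongly continuous positive energy representation $U$ of the Poincar\'e group. We write $\alpha$ for the induced automorphisms and put $\alpha^*\fun=\fun\circ\alpha$. Let $P_E$ be the spectral projection of the Hamiltonian for $[0,E]$, let $\TE=P_EB(\hil)_*P_E$ with the trace norm, and let $\om_0\in\TE$ be a vacuum state. The space
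\[
\TEo=\{\fun-\fun(I)\om_0 \mid \fun\in\TE\}
\]
is translation invariant. For a double cone $\mco$ one considers the restriction map
\begin{equation}
\Pi_E:\TEo\to\mfa(\mco)^*,\qquad \Pi_E(\fun)=\fun|_{\mfa(\mco)},
\end{equation}
and we abbreviate $\|\fun\|_{\mco}=\|\fun|_{\mfa(\mco)}\|$. A configuration $\ux=(x_1,\dots,x_N)$ of spacetime points defines a norm on maps $\Pi$ from $\TEo$ to a Banach space,
\begin{equation}
\|\Pi\|_{\ux}=\sup_{\fun\in\TEo,\ \|\fun\|\le1}\Big(\sum_{k=1}^N\|\Pi(\alpha_{x_k}^*\fun)\|^2\Big)^{1/2}.
\end{equation}
The nuclear $p$-norm $\|\Pi\|_{p,\ux}$ is the infimum of $(\sum_n\|\Pi_n\|_{\ux}^p)^{1/p}$ over all decompositions $\Pi=\sum_n\Pi_n$ into rank-one maps which converge in norm at each $\fun$. As in \cite{Dy1,Dy2}, spacelike separation is measured by
\begin{equation}
\delta(\ux)=\min_{k\ne l}\big(|\vx_k-\vx_l|-|x_k^0-x_l^0|\big),
\end{equation}
with $\delta(\ux)=\infty$ for $N=1$.

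\begin{enumerate}
\item[] \textbf{Condition} $\Nn$ \cite{Dy1}. For every double cone $\mco$, $E\ge0$ and $0<p\le1$, the number $\|\Pi_E\|_{p,\ux}$ is finite for all configurations $\ux$, and
\begin{equation}\label{cond}
\limsup_{\delta(\ux)\to\infty}\|\Pi_E\|_{p,\ux}\le c_{p,E}
\end{equation}
with a constant which does not depend on $N$.
\end{enumerate}
The case $N=1$ is Condition $\Ns$ of Buchholz and Porrmann \cite{BP}.

We verify Condition $\Nn$ for the free field of mass $m>0$ in any dimension $s\ge 1$. In fact the limit in (\ref{cond}) turns out to be unnecessary: one constant serves for all $N$ and all configurations with $\delta(\ux)\ge\delta_0$, for any fixed $\delta_0>0$. The reason is the exact orthogonality relation in Lemma~\ref{bessel}, which we have not found used in this context. It yields an estimate for every bounded wave function, so the expansion of $\Pi_E$ need not be adapted to it and an ordinary Taylor series will do.

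The other ingredients are borrowed, although we prove them in full. Expanding normal ordered Weyl operators is the standard route to Condition $\Ns$ \cite{BP,Bo1,Dy1}. The Taylor series in momentum space and the functionals built from multiple commutators come from Bostelmann \cite{Bo1,Bo2}. The idea of splitting off one annihilation operator is from \cite[Prop.~4.4]{Dy1}. The reduction to the single-particle space, with division by the Fourier transform of a local test function, is from \cite[Lemma~3.1]{Dy2}.

Sect.~2 derives the consequences of Condition $\Nn$ for the vacuum and is independent of the rest. In Sect.~3 we introduce the model and expand $\Pi_E$ into rank-one maps. The main theorem is proved in Sect.~4, and Sect.~5 contains an application to square integrability.

\section{Consequences of Condition $\Nn$ for the Vacuum}

Assume Condition $\Nn$, and fix $E$ and a double cone $\mco$. The triangle inequality gives $\|\Pi_E\|_{\ux}\le\|\Pi_E\|_{1,\ux}$. Hence, by the Cauchy--Schwarz inequality, there is a constant $c$ such that for each $N$ and all $\ux$ with $\delta(\ux)$ sufficiently large
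\begin{equation}\label{mean}
\frac1N\sum_{k=1}^N\|\fun\|_{\mco+x_k}\le\frac{c}{\sqrt N}\,\|\fun\|,\qquad\fun\in\TEo .
\end{equation}
Such configurations can be found on any spacelike ray.

Part (a) of the next theorem is Theorem~2.2~(b) of \cite{Dy1}, with essentially the original proof. Part (b) contains Corollary~2.4 of that paper. The small boosts in its proof are a device of Buchholz \cite[Lemma~2.3]{Dy1}. We apply them directly to local norms, which avoids limit points and compactness arguments.

\begin{theorem}\label{vacuum}
Let Condition $\Nn$ hold and let $E\ge0$.
\begin{enumerate}
\item[(a)] If a state $\sigma$ on $\mfa$ lies in the weak* closure of the unit ball of $\TE$ and is invariant under the translations along a spacelike ray, then $\sigma=\om_0$.
\item[(b)] If $\sigma\in\TE$ is a state and $\e$ is a timelike unit vector, then $\|\alpha_{t\e}^*\sigma-\om_0\|_{\mco}\to0$ as $t\to\infty$, for every double cone $\mco$. In particular $\sigma(\alpha_{t\e}A)\to\om_0(A)$ for all $A\in\mfa$.
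\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $A\in\mfa(\mco)$ with $\|A\|\le1$. Choose $\ux$ on the ray so that (\ref{mean}) holds, and set $A_N=N^{-1}\sum_k\alpha_{x_k}A-\om_0(A)I$. For $\fun$ in the unit ball of $\TE$, inequality (\ref{mean}) applied to $\fun-\fun(I)\om_0$ gives $|\fun(A_N)|\le2c/\sqrt N$. This bound passes to $\sigma$, and $\sigma(A_N)=\sigma(A)-\om_0(A)$. Let $N\to\infty$ and use the density of the local operators.

(b) Put $\fun=\sigma-\om_0$ and fix a double cone $\mco'$ containing the closure of $\mco$. Given $x\neq0$ Minkowski orthogonal to $\e$, let $\Lambda_t$ be the boost in the plane of $\e$ and $x$ with
\[
\Lambda_t(t\e)=\sqrt{t^2+|x\cdot x|}\;\e+x .
\]
Then $\Lambda_t\to I$ and $\Lambda_t(t\e)-t\e\to x$. For large $t$ we therefore have $\Lambda_t(\mco+t\e)\subset\mco'+t\e+x$, and so
\[
\|\fun\|_{\mco+t\e}\le\|\fun\|_{\mco'+t\e+x}+\|\fun-\alpha_{\Lambda_t}^*\fun\| .
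\]
The last term tends to zero, since $\fun$ is normal and $U$ is strongly continuous. Average over $N$ widely separated points $x_k$ orthogonal to $\e$, and apply (\ref{mean}) to $\mco'$ and $\alpha^*_{t\e}\fun$. This gives $\limsup_{t\to\infty}\|\fun\|_{\mco+t\e}\le2c/\sqrt N$ for every $N$.
\end{proof}

\section{Condition $\Ns$ for the Massive Scalar Free Field}

From now on $\hil$ is the symmetric Fock space over $L^2(\R^s,d^sp)$, with vacuum vector $\Omega$ and number operator $\hat N$. Scalar products are antilinear in the first entry. Let $\om(\vp)=(|\vp|^2+m^2)^{1/2}$ with $m>0$. The translations $U(x)$ are the second quantizations of the multiplication operators $U_1(x)=e^{i(\om x^0-\vp\vx)}$.

We set $\Phi(f)=a^*(f)+a(f)$ and $W(f)=e^{i\Phi(f)}$. Between vectors of finite particle number one has the standard identities
\begin{align}
(\Psi'|W(f)\Psi)&=e^{-\frac12\|f\|^2}\,(e^{-ia(f)}\Psi'|e^{ia(f)}\Psi),\label{normal}\\
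[W(f),\Phi(h)]&=2\im\lan h|f\ran\,W(f).\label{ccr}
\end{align}
Moreover $\|a(h)\Psi\|\le\|h\|\,\|\hat N^{1/2}\Psi\|$ and $\|a^*(h)\Psi\|\le\|h\|\,\|(\hat N+1)^{1/2}\Psi\|$; see \cite[Sect.~X.7]{RS}.

Let $\mco$ be the double cone over the ball $|\vx|<r$ at time zero. Every double cone lies in one of this form, and restriction to a subalgebra does not increase norms, so this case suffices. Write $\tilde v(\vp)=(2\pi)^{-s/2}\int d^sx\,e^{-i\vp\vx}v(\vx)$, and let $\LL$ be the real vector space of all
\begin{equation}\label{f}
f=\om^{-1/2}\tilde v_++i\,\om^{1/2}\tilde v_- ,
\end{equation}
where $v_\pm$ are real, smooth and supported in the ball. Then $\mfa(\mco)=\{W(f)\mid f\in\LL\}''$. Taking the closure of $\LL$, as in \cite{Dy1}, gives the same algebra because $f\mapsto W(f)$ is strongly continuous.

For $E\le m$ we have $\TEo=\{0\}$, so we fix $E>m$ and put
\[
K=\{\vp\mid\om(\vp)\le E\},\qquad M=\lfloor E/m\rfloor,\qquad b(g)=a(g)P_E .
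\]
The $n$-particle wave functions of a vector in $P_E\hil$ are supported where $\om(\vp_1)+\dots+\om(\vp_n)\le E$. It follows that $\hat N\le M$ on $P_E\hil$, that $b(g)$ maps $P_E\hil$ into itself, and that $b(g)$ depends only on $g|_K$. We regard elements of $L^\infty(K)$ as wave functions vanishing outside $K$. For them
\begin{equation}\label{b}
\|b(g)\|\le\beta\|g\|_\infty,\qquad\alpha_x(b(g))=b(U_1(x)g),
\end{equation}
where $\beta=(M|K|)^{1/2}$ and $|K|$ is the volume of $K$.

We begin with an expansion in the single-particle space.

\begin{lemma}\label{taylor}
There are $g_n\in L^\infty(K)$ with $\|g_n\|_\infty=1$, and $h_n\in L^2(\R^s)$ with $\sum_n\|h_n\|^p<\infty$ for all $p>0$, such that
\begin{equation}\label{one}
f|_K=\sum_n\im\lan h_n|f\ran\,g_n,\qquad f\in\LL .
\end{equation}
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_0^\infty(\R^s)$ equal to one for $|\vx|\le r$. For each multiindex $\kappa$ put $\chi_\kappa(\vx)=(2\pi)^{-s/2}\,\vx^{\,\kappa}\chi(\vx)/\kappa!$. Expanding $e^{-i\vp\vx}$ gives
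\[
\tilde v_\pm(\vp)=\sum_\kappa(-i\vp)^\kappa\,\lan\tilde\chi_\kappa|\tilde v_\pm\ran ,
\]
uniformly on $K$. Define
\begin{align*}
g_{\kappa,+}&=\om^{-1/2}(-i\vp)^\kappa, & h_{\kappa,+}&=-i\,\om^{1/2}\tilde\chi_\kappa,\\
g_{\kappa,-}&=i\,\om^{1/2}(-i\vp)^\kappa, & h_{\kappa,-}&=\om^{-1/2}\tilde\chi_\kappa .
\end{align*}
All the numbers $\lan\tilde\chi_\kappa|\om^j\tilde v_\pm\ran$ are real, since $\chi_\kappa$ and $v_\pm$ are real and $\om$ is even. Hence $\im\lan h_{\kappa,\pm}|f\ran=\lan\tilde\chi_\kappa|\tilde v_\pm\ran$ for $f$ as in (\ref{f}). This proves (\ref{one}) with $n=(\kappa,\pm)$.

As $\om\ge m$, both $\om^{1/2}$ and $\om^{-1/2}$ are bounded by a multiple of $\om$, and $\|\om\tilde\chi_\kappa\|^2=\|\nabla\chi_\kappa\|^2+m^2\|\chi_\kappa\|^2$. Since $K$ and the support of $\chi$ are bounded, there is a constant $C$ with
\[
\|g_{\kappa,\pm}\|_\infty\,\|h_{\kappa,\pm}\|\le C^{1+|\kappa|}/\kappa! .
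\]
Every positive power of the right side is summable over $\kappa$. Finally, divide $g_n$ and multiply $h_n$ by $\|g_n\|_\infty$.
\end{proof}

Products of the coefficients in (\ref{one}) are values of normal functionals on $W(f)$.

\begin{lemma}\label{tau}
For any $h_1,\dots,h_d\in L^2(\R^s)$ there is a normal functional $\tau$ on $B(\hil)$ such that, for all $f$,
\[
\tau(W(f))=e^{-\frac12\|f\|^2}\prod_{j=1}^d\im\lan h_j|f\ran,\qquad\|\tau\|\le2^d\sqrt{d!}\,\prod_{j=1}^d\|h_j\| .
\]
\end{lemma}

\begin{proof}
Put $\rho_0=|\Omega)(\Omega|$ and $\rho_j=\frac12[\Phi(h_j),\rho_{j-1}]$. Inductively, $\rho_{j-1}$ is a finite sum of operators $|\Psi)(\Psi'|$ whose vectors contain at most $j-1$ particles. On such vectors $\Phi(h_j)$ has norm at most $2\sqrt j\,\|h_j\|$. So the trace norms obey $\|\rho_j\|_1\le2\sqrt j\,\|h_j\|\,\|\rho_{j-1}\|_1$. By (\ref{ccr}),
\[
\tr(\rho_jW(f))=\im\lan h_j|f\ran\,\tr(\rho_{j-1}W(f)),
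\]
and $\tr(\rho_0W(f))=e^{-\frac12\|f\|^2}$. Take $\tau=\tr(\rho_d\,\cdot\,)$.
\end{proof}

The two lemmas give the expansion of $\Pi_E$, and with it Condition $\Ns$. We set $c_0=(1+\beta)^{2M}$.

\begin{proposition}\label{expansion}
There are countable families of normal functionals $\tau_w$ and bounded operators $B_w$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_w\|\tau_w\|^p<\infty$ for all $p>0$.
\item[(b)] For each $w$, either $B_w$ or $B_w^*$ has the form $D\,b(g)$ with $\|D\|\le c_0$ and $\|g\|_\infty=1$.
\item[(c)] $\Pi_E(\fun)=\sum_w\fun(B_w)\,\tau_w|_{\mfa(\mco)}$ for all $\fun\in\TEo$, with convergence in norm.
\end{enumerate}
\end{proposition}

\begin{proof}
The indices are the tuples $w=(j,l;n_1,\dots,n_{j+l})$ with $0\le j,l\le M$ and $j+l\ge1$. Let $\tau_w$ be the functional which Lemma~\ref{tau} assigns to $h_{n_1},\dots,h_{n_{j+l}}$, and let
\[
B_w=\frac{i^{j+l}}{j!\,l!}\;b(g_{n_1})^*\cdots b(g_{n_j})^*\;b(g_{n_{j+1}})\cdots b(g_{n_{j+l}}).
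\]
There are finitely many pairs $(j,l)$. For each of them, with $d=j+l$, the sum of $\|\tau_w\|^p$ is at most $(2^d\sqrt{d!})^p(\sum_n\|h_n\|^p)^d$. This gives (a). Part (b) follows from (\ref{b}), because $B_w$ has at least one and at most $2M$ factors.

For $\fun\in\TEo$ and $f\in\LL$, relation (\ref{normal}) reads
\[
\fun(W(f))=e^{-\frac12\|f\|^2}\sum_{j,l=0}^M\frac{i^{j+l}}{j!\,l!}\,\fun\big(b(f)^{*j}\,b(f)^l\big).
\]
The term $j=l=0$ vanishes since $\fun(I)=0$. By Lemma~\ref{taylor} and (\ref{b}) we have $b(f)=\sum_n\im\lan h_n|f\ran\,b(g_n)$, and this series converges absolutely in operator norm. Multiplying out gives
\[
\fun(W(f))=\sum_w\fun(B_w)\,\tau_w(W(f)).
\]
By (a) and (b), the series $\sum_w\fun(B_w)\tau_w$ converges in norm to a normal functional. That functional agrees with $\fun$ on the span of the $W(f)$, $f\in\LL$. This span is a unital $*$-algebra, hence $\sigma$-weakly dense in $\mfa(\mco)$, and (c) follows.
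\end{proof}

\section{Condition $\Nn$ for the Massive Scalar Free Field}

It remains to bound the functionals $\fun\mapsto\fun(B_w)$ in the norms $\|\cdot\|_{\ux}$. Throughout this section $\delta_0>0$ is fixed, and $\ux$ is a configuration of any size $N$ with $\delta(\ux)\ge\delta_0$ unless stated otherwise.

We use the finite propagation speed of the Klein--Gordon equation, that is, the locality of the free field: a smooth solution whose Cauchy data at $t=0$ are supported in $|\vy|<\delta_0$ vanishes for $|\vy|\ge|t|+\delta_0$.

\begin{lemma}\label{bessel}
Let $u$ be real, smooth and supported in $|\vx|<\delta_0/2$, with $\|u\|=1$. Then the vectors $e_k=U_1(x_k)\tilde u$ satisfy $\re\lan e_k|e_l\ran=\delta_{kl}$, and
\begin{equation}\label{besselineq}
\sum_{k=1}^N|\lan e_k|\psi\ran|^2\le2\|\psi\|^2,\qquad\psi\in L^2(\R^s).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\tilde u|^2$ and $\om$ are even,
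\[
F(t,\vy):=\re\lan\tilde u|U_1(t,\vy)\tilde u\ran=\int d^sp\,|\tilde u(\vp)|^2\cos(\om(\vp)t)\,e^{i\vp\vy}.
\]
This is the solution of the Klein--Gordon equation with Cauchy data
\[
F(0,\vy)=\int d^sz\,u(\vec z+\vy)\,u(\vec z),\qquad\partial_tF(0,\vy)=0,
\]
which are supported in $|\vy|<\delta_0$. Hence $\re\lan e_k|e_l\ran=F(x_l-x_k)=0$ for $k\ne l$.

So the $e_k$ are orthonormal in the real Hilbert space $(L^2(\R^s),\re\lan\cdot|\cdot\ran)$. Bessel's inequality gives $\sum_k(\re\lan e_k|\psi\ran)^2\le\|\psi\|^2$. Adding the same inequality for $i\psi$ yields (\ref{besselineq}).
\end{proof}

Multiplication operators commute with translations. The estimate therefore spreads from this one wave function to all bounded functions on $K$.

\begin{lemma}\label{sum}
There is a constant $c_1$, depending only on $s,m,E,\delta_0$, such that
\[
\sum_{k=1}^N\|b(U_1(x_k)g)\Psi\|^2\le c_1^2\,\|g\|_\infty^2\,\|\Psi\|^2,\qquad g\in L^\infty(K),\ \Psi\in\hil .
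\]
\end{lemma}

\begin{proof}
In Lemma~\ref{bessel} choose $u\ge0$ with support in $|\vx|<\min(\delta_0/2,1/E)$. Then $|\vp\vx|\le1$ for $\vp\in K$ and $\vx$ in the support of $u$. Hence $\re\tilde u\ge\gamma$ on $K$ for some $\gamma>0$. Put $G=g/\tilde u$ on $K$ and $G=0$ elsewhere, so that $U_1(x_k)g=Ge_k$. By (\ref{besselineq}),
\[
\sum_k|\lan Ge_k|\psi\ran|^2=\sum_k|\lan e_k|\overline G\psi\ran|^2\le2\gamma^{-2}\|g\|_\infty^2\|\psi\|^2 .
\]
Thus the positive operator $T=\sum_k|Ge_k\ran\lan Ge_k|$ has norm at most $2\gamma^{-2}\|g\|_\infty^2$. Its second quantization satisfies
\[
\sum_ka^*(Ge_k)a(Ge_k)=d\Gamma(T)\le\|T\|\,\hat N .
\]
Taking the expectation value in $P_E\Psi$ proves the claim with $c_1^2=2M\gamma^{-2}$.
\end{proof}

\begin{theorem}\label{main}
Condition $\Nn$ holds for the scalar free field of mass $m>0$ in every space dimension $s\ge1$. More precisely, for every double cone $\mco$, $E\ge0$, $0<p\le1$ and $\delta_0>0$,
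\begin{equation}\label{uniform}
\sup_{N}\ \sup_{\delta(\ux)\ge\delta_0}\|\Pi_E\|_{p,\ux}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
We claim that for every index $w$ and every normal functional $\fun$
\begin{equation}\label{claim}
\Big(\sum_{k=1}^N|\fun(\alpha_{x_k}B_w)|^2\Big)^{1/2}\le c_0c_1\|\fun\| .
\end{equation}
By the singular value decomposition, $\fun=\sum_i\lambda_i(\Psi_i'|\,\cdot\,\Psi_i)$ with unit vectors, $\lambda_i\ge0$ and $\sum_i\lambda_i=\|\fun\|$. By the triangle inequality it suffices to take $\fun=(\Psi'|\,\cdot\,\Psi)$ with unit vectors $\Psi,\Psi'$. We use Proposition~\ref{expansion}~(b). If $B_w=D\,b(g)$, then
\[
|\fun(\alpha_{x_k}B_w)|\le c_0\,\|b(U_1(x_k)g)\Psi\|
\]
by (\ref{b}). If $B_w^*=D\,b(g)$, the same bound holds with $\Psi'$ in place of $\Psi$. In both cases (\ref{claim}) follows from Lemma~\ref{sum}.

Now the decomposition in Proposition~\ref{expansion}~(c) gives
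\[
\|\Pi_E\|_{p,\ux}\le c_0c_1\Big(\sum_w\|\tau_w\|^p\Big)^{1/p}.
\]
The right side is finite by Proposition~\ref{expansion}~(a), and it depends neither on $N$ nor on $\ux$. This proves (\ref{uniform}), and hence (\ref{cond}).

For an arbitrary configuration, $\|B_w\|\le c_0\beta$ gives the same estimate with $\beta\sqrt N$ in place of $c_1$. So $\|\Pi_E\|_{p,\ux}$ is always finite.
\end{proof}

\section{Conclusion and Outlook}

Condition $\Nn$ for the massive free field follows from a Taylor series, normal ordering and Bessel's inequality. The bounds in \cite{Dy1,Dy2} contain a factor $(1+(N-1)\varepsilon)^{1/2}$, where $\varepsilon$ decays with $\delta(\ux)$. Theorem~\ref{main} shows that in the massive theory this factor can be omitted as soon as $\delta(\ux)\ge\delta_0$. By Theorem~\ref{vacuum}, all states of bounded energy in this model relax to the vacuum in norm on each local algebra.

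Uniformity at finite separation also turns sums into integrals. Apply (\ref{uniform}) with $p=\delta_0=1$ to finite subsets of the lattice $\vy+\mathbb Z^s$ at time zero, exhaust the lattice, and integrate $\vy$ over the unit cube. The result is
\begin{equation}
\int d^sx\,\|\fun-\fun(I)\om_0\|^2_{\mco+\vx}\le c\,\|\fun\|^2,\qquad\fun\in\TE ,
\end{equation}
with $c$ independent of $\fun$. This is the square integrability noted in Sect.~5 of \cite{Dy1}, with the supremum over local observables taken under the integral.

The mass entered through the bound on the particle number and the boundedness of $\om^{-1}$. We have not treated the massless field, for which we refer to \cite{Dy2}. Lemma~\ref{bessel} itself holds for $m=0$ with the same proof, so it may be of use there as well.

\begin{thebibliography}{99}

\bibitem{Bo1} H.~Bostelmann, \emph{Lokale Algebren und Operatorprodukte am Punkt}, PhD thesis, Universit\"at G\"ottingen, 2000.

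\bibitem{Bo2} H.~Bostelmann, \emph{Phase space properties and the short distance structure in quantum field theory}, J. Math. Phys. \textbf{46} (2005) 052301, arXiv:math-ph/0409070.

\bibitem{Bu} D.~Buchholz, \emph{Harmonic analysis of local operators}, Commun. Math. Phys. \textbf{129} (1990) 631--641.

\bibitem{BP} D.~Buchholz and M.~Porrmann, \emph{How small is the phase space in quantum field theory?}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{52} (1990) 237--257.

\bibitem{BW} D.~Buchholz and E.~H.~Wichmann, \emph{Causal independence and the energy-level density of states in local quantum field theory}, Commun. Math. Phys. \textbf{106} (1986) 321--344.

\bibitem{Dy1} W.~Dybalski, \emph{A sharpened nuclearity condition and the uniqueness of the vacuum in QFT}, Commun. Math. Phys. \textbf{283} (2008) 523--542, arXiv:0706.4049.

\bibitem{Dy2} W.~Dybalski, \emph{A sharpened nuclearity condition for massless fields}, Lett. Math. Phys. \textbf{84} (2008) 217--230, arXiv:0803.1468.

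\bibitem{Dy3} W.~Dybalski, \emph{Spectral theory of automorphism groups and particle structures in quantum field theory}, PhD thesis, Universit\"at G\"ottingen, 2008, arXiv:0901.3127.

\bibitem{Fr} K.~Fredenhagen, \emph{A remark on the cluster theorem}, Commun. Math. Phys. \textbf{97} (1985) 461--463.

\bibitem{Haag} R.~Haag, \emph{Local Quantum Physics}, 2nd ed., Springer, 1996.

\bibitem{HS} R.~Haag and J.~A.~Swieca, \emph{When does a quantum field theory describe particles?}, Commun. Math. Phys. \textbf{1} (1965) 308--320.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\end{thebibliography}

\end{document}
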